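\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{intro-theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Zbar}{\overline{\ZZ}}
\newcommand{\Znr}{\ZZ_p^{\rm nr}}
\newcommand{\Gbf}{\mathbf{G}}
\newcommand{\Tbf}{\mathbf{T}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Dscr}{\mathscr{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\Ve}{\mathsf{V}}
\newcommand{\Mline}{\underline{M}}
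\newcommand{\DZip}{\Dscr\textrm{-Zip}}
\newcommand{\HDR}{H_1^{\rm DR}}
\newcommand{\eps}{\varepsilon}
\newcommand{\form}{\langle\ ,\ \rangle}
\newcommand{\cl}[1]{[\![#1]\!]}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Norm}{Norm}
\renewcommand{\labelenumi}{\upshape(\arabic{enumi})}

\begin{document}

\title{Ekedahl-Oort and Newton strata\\ via Galois conjugates of CM points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Viehmann and Wedhorn proved that the good reduction of a Shimura variety of PEL type is faithfully flat over the stack of zips. We give a short proof, for every prime $p$, that it is smooth and surjective. A point with a prescribed zip is obtained by reducing a Galois conjugate of a CM point whose torus has large Galois group. The construction uses weak approximation in a vector space and Jordan's lemma on finite groups. It needs neither Honda-Tate theory nor Galois cohomology.

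We deduce the non-emptiness, smoothness, dimension, closure relations and quasi-affineness of the Ekedahl-Oort strata. The same CM points meet every Newton stratum, which gives the generalized Manin conjecture and its integral version.
\end{abstract}

\section*{Introduction}

\subsection*{Starting point: Deuring's criterion}
Let $p$ be a prime. An elliptic curve with complex multiplication has ordinary reduction if $p$ splits in the CM field, and supersingular reduction if $p$ is inert. So both strata of the modular curve are non-empty. There is a similar rule in higher dimension. If $p$ is unramified in the CM field and the endomorphism ring is maximal at $p$, then the $p$-torsion of the reduction can be read off from the Frobenius at $p$ and the CM type (see \cite{Go}, \cite{Za}, \cite{Bl}).

One would like to find a point in each stratum of a Shimura variety in this way. Weak approximation yields a CM point whose torus has any prescribed shape at $p$. However, its CM type is then imposed by the real place, and need not be the one required at $p$.

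The idea of this article is that the obstacle disappears for a generic torus. Consider the Siegel case, and a CM field of degree $2g$ whose normal closure has Galois group $\{\pm1\}^g\rtimes S_g$. All its $2^g$ CM types are Galois conjugate. Hence we can accept whichever CM point approximation gives us, and then \emph{choose the prime above $p$ at which we reduce it}. The same works for every PEL datum, without changing the given prime of the reflex field.

\subsection*{Main results}
Let $\Dscr$ be a PEL datum which is unramified at $p$ and has no factor of type~(D). These are the hypotheses of \cite{VW}; in particular $p=2$ is allowed. Let $\Ascr_0$ be the special fiber of Kottwitz's moduli space. We consider it over an algebraic closure $k$ of the residue field, which affects none of the assertions below. De Rham homology defines a morphism
\[
\zeta\colon\Ascr_0\to\DZip
\]
to the stack of $\Dscr$-zips. The main theorem of \cite{VW} (Theorem~1 there) says that $\zeta$ is faithfully flat. We prove it in the following stronger form (Theorems~\ref{smooth} and~\ref{surj}).

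\begin{intro-theorem}\label{A}
The morphism $\zeta$ is smooth and surjective.
\end{intro-theorem}

The points of $\DZip$ are indexed by a subset ${}^JW$ of the Weyl group, with a partial order $\preceq$ (Section~\ref{classif}). Their inverse images are the Ekedahl-Oort strata $\Ascr_0^w$. In Section~\ref{EO} we deduce Theorems~2 and~3 of \cite{VW}:

\begin{intro-theorem}\label{B}
Let $w\in{}^JW$.
\begin{enumerate}
\item The stratum $\Ascr_0^w$ is non-empty and smooth of pure dimension $\ell(w)$.
\item Its closure is $\bigcup_{w'\preceq w}\Ascr_0^{w'}$.
\item If $\Ascr_0$ is a scheme, then $\Ascr_0^w$ is quasi-affine.
\end{enumerate}
\end{intro-theorem}

One local lemma shows that the points constructed for Theorem~\ref{A} also give the generalized Manin conjecture, Theorem~6 of \cite{VW} (Section~\ref{Newton}):

\begin{intro-theorem}\label{C}
Every $p$-divisible group with $\Dscr$-structure over an algebraically closed field $k'\supseteq k$ comes from a point of $\Ascr_0(k')$. In particular, all Newton strata are non-empty.
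\end{intro-theorem}

For Theorem~\ref{A} we take as known the smoothness of Kottwitz's moduli space, Dieudonn\'e theory, Grothendieck-Messing theory over $k[\eps]$, Lang's theorem, and the fact that CM abelian varieties are defined over $\Qbar$ and have potentially good reduction. We also use the classification of zips, which is what defines the index set ${}^JW$. Theorem~\ref{B}(3) needs in addition the ampleness of the Hodge bundle, and Theorem~\ref{C} needs Kottwitz's description of basic $\sigma$-conjugacy classes. We use none of the lemmas of \cite{VW}, and we do not discuss its results on minimal strata.

\bigskip

We now compare with earlier proofs. In \cite{VW}, flatness is derived from a valuative criterion and the theory of Dieudonn\'e displays. Zhang \cite{Zh} proved smoothness, for Hodge type and $p>2$, by computing the tangent map. Section~\ref{secsmooth} follows his idea; working only over $k[\eps]$ makes the computation very short and includes $p=2$.

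Our main simplification concerns surjectivity. The proof in \cite{VW} starts from the non-emptiness of the basic locus (\cite{Fa}, \cite{Ko2}), which rests on Honda-Tate theory. It moves by an isogeny into the closed stratum and concludes by openness. The Newton strata then require fundamental elements of the affine Weyl group, a step later simplified by Nie \cite{Nie}.

The closest earlier work is that of Lee \cite{Lee} and of Kisin, Madapusi Pera and Shin \cite{KMS}. For Shimura varieties of Hodge type they construct a special point reducing into any given Newton stratum, and Lee does so with tori that are unramified and integral at $p$, as ours are. C.-F.~Yu announced a similar construction for the basic locus; see the survey \cite{Vi}, \S4. These authors overcome the obstacle described above by Galois cohomology, following Langlands and Rapoport \cite{LR}. We replace that step by Lemma~\ref{generic} and a change of the embedding $\Qbar\to\Qbar_p$. We then read off the integral Dieudonn\'e module from the Lie algebra. Thus the proof of Theorem~\ref{A} involves no isocrystals, no $p$-isogenies and no reciprocity law.

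There are also geometric proofs of surjectivity. Koskivirta \cite{Kos} treats projective Shimura varieties by means of Hasse invariants. Madapusi and Youcis \cite{MY} prove smoothness and surjectivity far beyond the PEL case, using the prismatic theory of apertures.

Forcing a large Galois group by conditions at auxiliary primes is a classical device. For maximal tori the argument of Lemma~\ref{generic} is that of Prasad and Rapinchuk \cite{PR}, and Deligne (\cite{De}, \S5) already used generic special points to study canonical models. What I have not seen elsewhere is their use to control the reduction at $p$.

\tableofcontents

\bigskip
\noindent{\itshape Notation}. We write $\Qbar$ for the algebraic closure of $\QQ$ in $\CC$, $\sigma$ for the Frobenius of a ring of Witt vectors, and $(\ )^{(p)}$ for pullback by the absolute Frobenius. A ring or scheme as a subscript indicates base change. We put $k[\eps]=k[x]/(x^2)$.

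\section{Moduli spaces of PEL type}

\subsection{The Shimura datum}
We follow \cite{Ko2}, \S5. The datum $\Dscr=(B,*,V,\form,O_B,\Lambda,h)$ consists of
\begin{itemize}
\item a semisimple $\QQ$-algebra $B$ with a positive involution $*$, such that $B_{\QQ_p}$ is a product of matrix algebras over unramified extensions of $\QQ_p$;
\item a $*$-stable $\ZZ_{(p)}$-order $O_B\subset B$ which is maximal at $p$;
\item a faithful finite $B$-module $V$ with a symplectic form satisfying $\langle bx,y\rangle=\langle x,b^*y\rangle$, and a self-dual $O_B$-stable lattice $\Lambda\subset V_{\QQ_p}$;
\item a $B$-linear Hodge structure $h$ on $V_\RR$ of type $(-1,0),(0,-1)$, polarized by $\form$.
\end{itemize}
Let $\Gbf$ over $\QQ$ and $G$ over $\ZZ_p$ be the groups of $O_B$-linear similitudes of $V$ and of $\Lambda$. We exclude type~(D). This means that on each simple factor of $B$ the involution is either non-trivial on the center or orthogonal. Then $G$ is reductive with connected fibers.

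Let $\chi_h(z)$ act by $1$ on $V^{-1,0}$ and by $z$ on $V^{0,-1}$. In terms of the usual Hodge cocharacter, $\chi_h(z)=z\mu_h(z)^{-1}$; this normalization suits covariant Dieudonn\'e theory. The conjugacy class $[\chi]$ of $\chi_h$ is defined over the reflex field $E\subset\Qbar$.

Fix an embedding $j_0\colon\Qbar\to\Qbar_p$, and let $k$ be the residue field of the valuation ring $\Zbar_p$. Every maximal torus $T$ of $G$ splits over $\Znr$, which is a subring of both $\Zbar_p$ and $W(k)$. Via $j_0$, the class $[\chi]$ determines an orbit of the Weyl group in $X_*(T)$. Fix a maximal torus and a Borel subgroup $T_0\subset B_0\subset G$, with Weyl group $W$, and let $\chi\in X_*(T_0)$ be the antidominant member of $[\chi]$. Write
\[
\Lambda_{W(k)}=\Lambda^0\oplus\Lambda^1
\]
for its weight decomposition and $\pi_0,\pi_1$ for the two projectors.

Fix a compact open subgroup of $\Gbf(\mathbb A_f^p)$. Kottwitz's moduli space $\Ascr$ classifies abelian schemes $A$ up to prime-to-$p$ isogeny, with an $O_B$-action $\iota$, a compatible prime-to-$p$ polarization $\lambda$ up to $\ZZ_{(p)}^\times$, and a level structure $\eta$. One requires the \emph{determinant condition}: the determinant of $O_B$ on $\Lie A$ equals, as a polynomial function, that on $V^{-1,0}$. The Deligne-Mumford stack $\Ascr$ is smooth and of finite type over $O_E\otimes\ZZ_{(p)}$. Its relative dimension is $\dim G_k/P$, where $P\subset G_k$ is the stabilizer of $\Lambda^1_k$ (\cite{Ko2}, \cite{Lan}). We put $\Ascr_0=\Ascr_k$.

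\subsection{Lagrangians and Dieudonn\'e modules}\label{dieu}
By a \emph{symplectic $O_B$-module} we mean a finite locally free module with an $O_B$-action and a perfect alternating form satisfying $\langle bx,y\rangle=\langle x,b^*y\rangle$. A \emph{Lagrangian} is an $O_B$-stable local direct summand which equals its orthogonal. The following normal form is standard.

\begin{lemma}\label{linalg}
Let $R$ be a local $W(k)$-algebra in which $2$ is not a zero divisor, and let $I$ be a proper ideal. Let $M$ be a symplectic $O_B$-module over $R$ and $C\subset M/IM$ a Lagrangian. Then $M=M^0\oplus M^1$ with Lagrangians $M^i$ such that $M^1$ lifts $C$. If $(M/IM)/C$ satisfies the determinant condition, there is an $O_B$-linear isometry $M\cong\Lambda_R$ taking $M^i$ to $\Lambda^i_R$.
\end{lemma}

\begin{proof}
The ring $O_B\otimes W(k)$ is a product of matrix algebras over $W(k)$, and we apply Morita equivalence. For two factors exchanged by $*$ we get a free module and its dual, and a Lagrangian is a direct summand together with its annihilator. We lift the summand and choose a complement. On a factor preserved by $*$, the involution is adjoint to a perfect symmetric form. So we get a free module with a perfect skew-symmetric form, which is alternating by the hypothesis on $2$. We choose a symplectic basis modulo $I$ adapted to $C$ and lift it by the Gram-Schmidt process.

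The determinant condition says that $M^0$ and $\Lambda^0_R$ have the same rank on each factor, so they are isomorphic. Extend such an isomorphism to $M^1=(M^0)^\vee$ by duality.
\end{proof}

Let $k'\supseteq k$ be algebraically closed; outside Section~\ref{Newton} we take $k'=k$. Put $O_L=W(k')$, $L=O_L[1/p]$ and $K=G(O_L)$. A \emph{$p$-divisible group with $\Dscr$-structure} over $k'$ is a $p$-divisible group $X$ with an $O_B$-action satisfying the determinant condition and a compatible principal polarization up to $\ZZ_p^\times$. Its covariant Dieudonn\'e module $(M,\Fr,\Ve)$ is a symplectic $O_B$-module over $O_L$ with
\[
\langle\Fr x,\Fr y\rangle=p\,\sigma\langle x,y\rangle,\qquad M/\Ve M=\Lie X.
\]
Lemma~\ref{linalg} identifies $M$ with $\Lambda_{O_L}$ so that $\Ve M=p\chi(p)^{-1}M$. Then $\Fr=\sigma\circ b$ with $b\in K\chi(p)$. Changing the identification by an element of $K$ does not change the class
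\[
\Upsilon(X)=\cl{b}=\{g^{-1}b\sigma(g)\ ;\ g\in K\}.
\]
By Dieudonn\'e theory, $\Upsilon$ identifies the isomorphism classes of such $X$ with the classes $\cl b\subseteq K\chi(p)K$. Two groups are isogenous, compatibly with $O_B$ and with the polarizations up to $\QQ_p^\times$, if and only if their classes are $\sigma$-conjugate under $G(L)$. To see that the multipliers behave as claimed, note that by Lang's theorem for $\mathbb G_m$ each class has a representative of multiplier $p$. An element which $\sigma$-conjugates one such representative to another has $\sigma$-invariant multiplier.

The isogeny classes index the \emph{Newton strata} of $\Ascr_0$; they form the set called $B(G,\mu)$ in \cite{VW}. For $x=(A,\iota,\lambda,\eta)\in\Ascr_0(k')$ we write $\Upsilon(x)=\Upsilon(A[p^\infty])$.

\section{The stack of zips}

\subsection{Definition of $\zeta$}
Let $S$ be a $k$-scheme. Consider tuples $(M,C,\Fr,\Ve)$, where $M$ is a symplectic $O_B$-module on $S$ whose form is given locally up to a unit, $C$ is a Lagrangian, and $\Fr\colon M^{(p)}\to M$ and $\Ve\colon M\to M^{(p)}$ are linear maps. Since $\Lambda_S^{(p)}=\Lambda_S$, every $g\in G(S)$ defines such a tuple
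\begin{equation}\label{Mg}
\Mline_g=\bigl(\Lambda_S,\ \Lambda^1_S,\ g\,\pi_0^{(p)},\ \pi_1^{(p)}g^{-1}\bigr).
\end{equation}

\begin{definition}
A \emph{$\Dscr$-zip} is a tuple which is \'etale locally isomorphic to some $\Mline_g$. We denote the stack of $\Dscr$-zips by $\DZip$.
\end{definition}

Let $Q\subset G_k$ be the stabilizer of $(\Lambda^0_k)^{(p)}$. Frobenius induces an isogeny $\varphi$ from the Levi quotient of $P$ to that of $Q$. Denoting Levi components by a bar, we obtain a smooth group
\[
\Ecal=\{(a,q)\in P\times Q\ ;\ \varphi(\bar a)=\bar q\}.
\]
By \eqref{Mg}, an element $a\in G(S)$ is an isomorphism $\Mline_g\to\Mline_{g'}$ if and only if $(a,g'^{-1}ag)\in\Ecal(S)$. Hence
\begin{equation}\label{quot}
\DZip=[\Ecal\backslash G_k],\qquad (a,q)\cdot g=agq^{-1}.
\end{equation}

Now let $(A,\iota,\lambda,\eta)\in\Ascr_0(S)$. Put $M=\HDR(A/S)$ and $C=\Ker(M\to\Lie A)$. Let $\Fr$ and $\Ve$ be induced by the Verschiebung $A^{(p)}\to A$ and the Frobenius $A\to A^{(p)}$, respectively. Then $C$ and $D=\im\Fr=\Ker\Ve$ are Lagrangians, $\Ker\Fr=\im\Ve=C^{(p)}$, and $\Fr$ is adjoint to $\Ve$ (see \cite{Oda}, \cite{BBM}, \cite{MW}).

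This tuple is a $\Dscr$-zip. It suffices to check this for the universal family. Apply Lemma~\ref{linalg} with $I=(p)$ to the strict local rings of the flat $W(k)$-stack $\Ascr_{W(k)}$ at points of $\Ascr_0$. \'Etale locally, it identifies $(M,C)$ with $(\Lambda_S,\Lambda^1_S)$ and gives a Lagrangian complement $D'$ of $D$. Let $g$ be $\Fr$ on $(\Lambda_S^0)^{(p)}$ and $(\Ve|_{D'})^{-1}$ on $(\Lambda_S^1)^{(p)}$. By adjointness $g\in G(S)$, and the tuple is $\Mline_g$. We have thus defined $\zeta\colon\Ascr_0\to\DZip$.

For $x\in\Ascr_0(k)$, the zip $\zeta(x)$ is the Dieudonn\'e module modulo $p$. Since $\chi(p)\equiv\pi_0$ and $p\chi(p)^{-1}\equiv\pi_1$ modulo $p$, we have for $g\in K$
\begin{equation}\label{trunc}
\Upsilon(x)=\cl{g\chi(p)}\quad\Longrightarrow\quad\zeta(x)\cong\Mline_{\sigma(g)\bmod p}.
\end{equation}

\begin{remark}
In \cite{VW} the maps $\Fr$ and $\Ve$ are recorded as isomorphisms $(M/C)^{(p)}\cong D$ and $C^{(p)}\cong M/D$, and zips are defined by axioms. For $p>2$ the argument above shows that these axioms imply the local form \eqref{Mg}. For $p=2$ we make that form part of the definition. In all cases \eqref{quot} is the quotient stack $[G\backslash X_J]$ for which the theorems of \cite{VW} are proved; see \cite{PWZ}, \S12.
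\end{remark}

\subsection{Classification}\label{classif}
Let $J$ be the type of $P$ and ${}^JW$ the set of shortest representatives of $W_J\backslash W$. Let $w_0$ and $w_{0,J}$ be the longest elements of $W$ and $W_J$, and put $z=w_0w_{0,J}$. For $w,w'\in{}^JW$ write $w'\preceq w$ if $yw'\sigma(zyz^{-1})^{-1}\le w$ in the Bruhat order for some $y\in W_J$. A dot denotes a representative in $\Norm_G(T_0)$.

We use the following result of Pink, Wedhorn and Ziegler (\cite{PWZ}, Theorems~1.3--1.5, applied to the Frobenius zip datum $(G_k,P,Q,\varphi)$ with frame $(B_0,T_0,\dot z)$; see also \cite{MW}).

\begin{proposition}\label{orbits}
For $w\in{}^JW$ let $G^w$ be the $\Ecal$-orbit of $\dot z\dot w$. Then $G_k$ is the disjoint union of the $G^w$. Moreover $\dim G^w=\dim P+\ell(w)$ and $\overline{G^w}=\bigcup_{w'\preceq w}G^{w'}$.
\end{proposition}

The \emph{Ekedahl-Oort stratum} of $w$ is $\Ascr_0^w=\zeta^{-1}([\Ecal\backslash G^w])$. For Theorem~\ref{A} we only need to know that every orbit meets $\Norm_G(T_0)$.

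\section{Smoothness of $\zeta$}\label{secsmooth}

\begin{theorem}\label{smooth}
The morphism $\zeta$ is smooth.
\end{theorem}

We recall Grothendieck-Messing theory for $k[\eps]$ (\cite{Me}, Chapter~V; \cite{BBM}). It applies for all $p$, because the trivial divided powers on $(\eps)$ are nilpotent. Let $A$ be an abelian variety over $k$ with Hodge filtration $C\subset M=\HDR(A)$. For each lift $A'$ to $k[\eps]$ there is an isomorphism $\HDR(A')\cong M_{k[\eps]}$, compatible with homomorphisms, duality and base change. Sending $A'$ to its Hodge filtration is a bijection from the lifts of $A$ to the direct summands of $M_{k[\eps]}$ lifting $C$. A homomorphism lifts if and only if it respects these summands.

\begin{proof}
Put $Y=\Ascr_0\times_{\DZip}G_k$. By \eqref{quot} it suffices to show that $Y\to G_k$ is smooth. As an $\Ecal$-torsor over $\Ascr_0$, the stack $Y$ is smooth over $k$. So we only have to show that tangent vectors lift.

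A $k$-point of $Y$ consists of $x=(A,\iota,\lambda,\eta)$, an element $g\in G(k)$, and an identification $\zeta(x)=\Mline_g=(M,C,\Fr,\Ve)$. A tangent vector at $g$ has the form $ug$, with $u\in G(k[\eps])$ and $u\equiv1\bmod\eps$. The Lagrangian $C'=u^{-1}C_{k[\eps]}$ defines a lift of $(A,\iota,\lambda)$. Its Lie algebra is isomorphic to $(M/C)_{k[\eps]}$, so the determinant condition holds. The level structure lifts uniquely, and we obtain $x'\in\Ascr_0(k[\eps])$. Functoriality for the Frobenius and Verschiebung isogenies gives
\[
\zeta(x')=\bigl(M_{k[\eps]},\ u^{-1}C_{k[\eps]},\ \Fr\otimes1,\ \Ve\otimes1\bigr).
\]
Now $u^{(p)}=1$, because $\eps^p=0$. Therefore $u$ is an isomorphism from $\zeta(x')$ to $(M_{k[\eps]},C_{k[\eps]},u\Fr,\Ve u^{-1})=\Mline_{ug}$, and it lifts the identity. This is the required tangent vector of $Y$.
\end{proof}

\section{Surjectivity of $\zeta$}

\begin{theorem}\label{surj}
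The morphism $\zeta$ is surjective.
\end{theorem}

Let $N=\Norm_G(T_0)(W(k))$. It maps onto $\Norm_G(T_0)(k)$. By Proposition~\ref{orbits} and \eqref{trunc}, it is enough to prove the following.

\begin{proposition}\label{CM}
For every $b\in N\chi(p)N$ there is a point $x\in\Ascr_0(k)$ with $\Upsilon(x)=\cl b$. It can be taken to be the reduction of a CM abelian variety.
\end{proposition}

\subsection{Generic tori}
We first recall the usual construction of unramified tori.

\begin{lemma}\label{twist}
Let $l$ be a prime, $H$ a reductive group scheme over $\ZZ_l$, and $S\subset H$ a maximal torus. Let $n\in H(W(\overline\FF_l))$ normalize $S$. Then there is $g\in H(W(\overline\FF_l))$ with $\sigma(g)=gn$. The torus $T=gSg^{-1}$ is defined over $\ZZ_l$, and conjugation by $g$ turns the action of $n\sigma$ on $X_*(S)$ into that of $\sigma$ on $X_*(T)$.
\end{lemma}

\begin{proof}
Lang's theorem (Appendix~\ref{lang}) gives $g$. Then $T$ is a $\sigma$-fixed point of the affine $\ZZ_l$-scheme of maximal tori of $H$, hence a $\ZZ_l$-point. For $\nu\in X_*(S)$ we have $\sigma(g\nu g^{-1})=gn\,\sigma(\nu)\,n^{-1}g^{-1}$.
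\end{proof}

\begin{lemma}\label{generic}
Let $T$ be a maximal torus of $G$ over $\ZZ_p$. There is a maximal torus $\Tbf$ of $\Gbf$ over $\QQ$ with the following properties.
\begin{enumerate}
\item $\Tbf_{\QQ_p}$ is $G(\ZZ_p)$-conjugate to $T_{\QQ_p}$.
\item Some $\Gbf(\RR)^0$-conjugate $h'$ of $h$ factors through $\Tbf_\RR$.
\item $\Gal(\Qbar/E)$ acts transitively on $X_*(\Tbf)\cap[\chi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prescribe a maximal torus $T_v\subset\Gbf_{\QQ_v}$ and an open subgroup $U_v\subset\Gbf(\QQ_v)$ at finitely many places $v$. At $p$ we take $T_{\QQ_p}$ and $G(\ZZ_p)$. At $\infty$ we take a maximal torus through which $h$ factors, and $\Gbf(\RR)^0$.

The Weyl groups of all maximal tori of $\Gbf_{\Qbar}$ are identified up to inner automorphisms, so they have the same conjugacy classes. Choose a Galois number field which contains $E$ and splits $\Gbf$. For each conjugacy class $c$ choose a different prime $l\ne p$ that splits completely in this field, and an embedding $\Qbar\to\Qbar_l$. Then $\Gal(\Qbar_l/\QQ_l)\subset\Gal(\Qbar/E)$, and $\Gbf_{\QQ_l}$ extends to a split reductive group over $\ZZ_l$. Lemma~\ref{twist}, applied to a split maximal torus, gives an unramified torus $T_l$ on whose cocharacters Frobenius acts by an element of $c$. We take $U_l=\Gbf(\QQ_l)$.

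Let $\mathfrak g=\Lie\Gbf$ and $\mathfrak t_v=\Lie T_v$. For regular $y\in\mathfrak t_v$ we have $\mathfrak g_{\QQ_v}=\mathfrak t_v+[\mathfrak g_{\QQ_v},y]$. By the implicit function theorem, the non-empty set $\Ad(U_v)\mathfrak t_v^{\rm reg}$ is therefore open in $\mathfrak g_{\QQ_v}$. By weak approximation in the $\QQ$-vector space $\mathfrak g$, some $y\in\mathfrak g$ lies in all these sets. Its connected centralizer $\Tbf$ is a maximal torus which is $U_v$-conjugate to $T_v$ for each $v$. This gives (1) and (2).

Those elements of the Weyl group of $\Tbf$ which act on $X_*(\Tbf)$ like some element of $\Gal(\Qbar/E)$ form a subgroup. By construction it meets every conjugacy class. A finite group is not the union of the conjugates of a proper subgroup (Jordan's lemma), so this subgroup is the whole Weyl group. Since $X_*(\Tbf)\cap[\chi]$ is one orbit of the Weyl group, (3) follows.
\end{proof}

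\subsection{Reduction of CM points}

\begin{proof}[Proof of Proposition~\ref{CM}]
\emph{Step 1: the choice of the prime.}
Write $b=\chi_1(p)n$ with $\chi_1\in W\chi$ and $n\in N$. Apply Lemma~\ref{twist} to $T_0$ and $n$ to get $g$ and $T$, and put $\chi'=g\chi_1g^{-1}\in X_*(T)$. Then $gb\sigma(g)^{-1}=\chi'(p)$, so $\cl b=\cl{\chi'(p)}$.

Take $\Tbf$ and $h'$ as in Lemma~\ref{generic}. Conjugating $(T,\chi')$ by $G(\ZZ_p)$ does not change $\cl{\chi'(p)}$, so we may assume $\Tbf_{\QQ_p}=T_{\QQ_p}$. Both $\chi_{h'}$ and $j_0^{-1}(\chi')$ lie in $X_*(\Tbf)\cap[\chi]$. By (3) there is an embedding $j\colon\Qbar\to\Qbar_p$ such that
\begin{equation}\label{j}
j|_E=j_0|_E\qquad\text{and}\qquad j(\chi_{h'})=\chi'.
\end{equation}

\emph{Step 2: the abelian variety.}
Let $B'$ be the commutant of $\Tbf$ in $\End_\QQ(V)$, and let $O_{B'}\subset B'$ be the stabilizer of $\Lambda$. It contains $O_B$ and is stable under the adjoint involution $*$ of $\form$. Choose a $\ZZ$-lattice $V_\ZZ\subset V$ with $p$-adic completion $\Lambda$ on which $\form$ is integral. With the complex structure given by $h'$, the quotient $A=V_\RR/V_\ZZ$ is an abelian variety with a prime-to-$p$ polarization. It carries the tautological level structure and an action $O_{B'}\to\End(A)\otimes\ZZ_{(p)}$ for which the Rosati involution is $*$. As $B'$-modules, $\HDR(A)$ is $V_\CC$, and $\Lie A$ is the weight zero space of $\chi_{h'}$.

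As $\Tbf$ lies in a maximal torus of $\GL(V)$, the algebra $B'$ contains a commutative semisimple subalgebra of dimension $2\dim A$. So $A$ has complex multiplication. Hence it descends, with all its structure, to $\Qbar$, and its base change along $j$ extends to an abelian scheme $\mathcal A$ over $\Zbar_p$ (\cite{ST}). The endomorphisms, the polarization and the level structure extend to $\mathcal A$. The determinant of $O_B$ on $\Lie A$ has coefficients in $E$. By the first half of \eqref{j}, $\mathcal A$ therefore satisfies the determinant condition with respect to $j_0$. Its special fiber is a point $x\in\Ascr_0(k)$.

\emph{Step 3: the Dieudonn\'e module.}
Let $M$ be the Dieudonn\'e module of $x$. Decompose $\Lambda_{\Znr}=\bigoplus_\xi\Lambda(\xi)$ into weight spaces for $T$. Since $O_{B'}\otimes\ZZ_p=\End_T(\Lambda)$, we have
\begin{equation}\label{order}
O_{B'}\otimes\Znr=\prod_\xi\End(\Lambda(\xi)).
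\end{equation}
Let $e_\xi$ be the corresponding central idempotents. Their ranks on the free $\Zbar_p$-modules $\HDR(\mathcal A)$ and $\Lie\mathcal A$ are the same in both fibers. The special fibers are $M/pM$ and $M/\Ve M$. By Step~2 and the second half of \eqref{j}, $e_\xi M$ thus has the same rank as $\Lambda(\xi)$, and
\begin{equation}\label{lie}
e_\xi(M/\Ve M)\ne0\iff\langle\xi,\chi'\rangle=0.
\end{equation}

The equality of ranks lets us identify $M$ with $\Lambda_{O_L}$ as an $O_{B'}\otimes O_L$-module. By \eqref{order}, any endomorphism of this module is a scalar on each weight space. The polarization form on $M$ is $\langle u\,\cdot\,,\cdot\,\rangle$ for such an automorphism $u$. So the two weight spaces of $\chi'$ are isotropic for both forms. After composing our identification with $u$ on one of them and with the identity on the other, we may assume that it is an isometry.

Now $\Fr=\sigma\circ b'$, where $b'\in G(L)$ commutes with $O_{B'}$. Hence $b'$ acts on $\Lambda(\xi)_L$ by a scalar $b'_\xi$. It therefore centralizes $T$ and lies in $T(L)$. From $pM\subseteq\Ve M=pb'^{-1}M\subseteq M$ we see that $b'_\xi$ has valuation $0$ or $1$. By \eqref{lie} this valuation is $\langle\xi,\chi'\rangle$. Thus $b'=t\chi'(p)$ with $t\in T(O_L)$. By Lang's theorem $t=s^{-1}\sigma(s)$ for some $s\in T(O_L)$, and so
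\[
\Upsilon(x)=\cl{s^{-1}\chi'(p)\sigma(s)}=\cl b.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{A}.

\section{Consequences for Ekedahl-Oort strata}\label{EO}

\begin{proof}[Proof of Theorem~\ref{B}]
By Proposition~\ref{orbits}, the substack $[\Ecal\backslash G^w]$ of $\DZip$ is smooth of codimension $\dim G_k/P-\ell(w)$. By Theorem~\ref{A}, its inverse image $\Ascr_0^w$ is non-empty, smooth (in particular reduced), and of the same pure codimension in $\Ascr_0$. This proves (1). Since $\zeta$ is open, taking inverse images commutes with taking closures. This proves (2).

For (3) we show that the Hodge bundle is torsion on $\Ascr_0^w$, as Oort does in the Siegel case (\cite{Oo}; compare \cite{Kos}). Choose $g\in G^w(k)$. Then $[\Ecal\backslash G^w]$ is the classifying stack of $\Aut(\Mline_g)$, and the line bundle $\det(M/C)$ on it corresponds to a character $\delta$ of this group scheme. An automorphism over $k$ respects the exact sequence
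\[
0\to(M/C)^{(p)}\xrightarrow{\ \Fr\ }M\xrightarrow{\ \Ve\ }C^{(p)}\to0.
\]
So its characteristic polynomial on $M$ equals its own Frobenius twist, and has coefficients in $\FF_p$. Hence only finitely many eigenvalues occur, and $\delta$ takes finitely many values on $k$-points. It follows that $\delta$ factors through a finite subgroup scheme of $\mathbb G_m$, and has finite order.

Thus a positive power of $\omega=\det(\Lie A)^{-1}$ is trivial on $\Ascr_0^w$. But $\omega$ is ample on $\Ascr_0$ (\cite{Lan}, Theorem~7.2.4.1). So the structure sheaf of $\Ascr_0^w$ is ample, which means that $\Ascr_0^w$ is quasi-affine.
\end{proof}

\section{Consequences for Newton strata}\label{Newton}

In this section $k'\supseteq k$ is any algebraically closed field, and $O_L$, $L$, $K$ are as in Section~\ref{dieu}. The next lemma is known in substance (\cite{LR}, Lemma~5.11; \cite{Lee}; \cite{Nie}). We give a direct proof.

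\begin{lemma}\label{levi}
Every $b\in K\chi(p)K$ is $\sigma$-conjugate under $G(L)$ to an element of $N\chi(p)N$.
\end{lemma}

\begin{proof}
By Appendix~\ref{kott}, $b=g^{-1}b_0\sigma(g)$, where $b_0$ is basic in the Levi factor $H\supseteq T_0$ of a parabolic subgroup $P_H\supseteq B_0$ over $\ZZ_p$. We have $G(L)=P_H(L)K$. After replacing $b$ by another element of $\cl b$, we may assume that $g$, and hence $b$, lies in $P_H(L)$.

The stabilizer of the lattice $\chi(p)\Lambda_{O_L}$ in $K$ is the inverse image of a parabolic subgroup of $G(k')$ containing $T_0$. The Bruhat decomposition of $G(k')$ therefore gives
\[
b=u\chi'(p)\gamma\qquad\text{with } u\in B_0(O_L),\quad\chi'\in W\chi,\quad\gamma\in K.
\]
Here $\gamma\in K\cap P_H(L)=P_H(O_L)$. Projecting to $H$, we see that $\kappa_H(b_0)$ is the class of $\chi'$. This class is also $\kappa_H(\chi'(p)\dot w)$ for every $w$ in the Weyl group of $H$, with $\dot w\in N\cap H(L)$. Basic classes are determined by $\kappa_H$, so it remains to find $w$ for which $\chi'(p)\dot w$ is basic in $H$.

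Let $\alpha_1,\dots,\alpha_r$ represent the $\sigma$-orbits of simple roots of $H$, with reflections $s_i$, and take the twisted Coxeter element $w=s_1\cdots s_r$. The Newton cocharacter $\nu\in X_*(T_0)_\QQ$ of $\chi'(p)\dot w$ satisfies $w\sigma\nu=\nu$. Hence
\[
\sigma\nu-\nu=\sum_ic_i\alpha_i^\vee,\qquad c_i=\langle\alpha_i,s_{i+1}\cdots s_r\sigma\nu\rangle.
\]
Average this equation over the powers of $\sigma$. The left side becomes zero, and the averages of the $\alpha_i^\vee$ are linearly independent. So all $c_i$ vanish. It follows that $\sigma\nu=\nu$ and, by descending induction on $i$, that $\langle\alpha_i,\nu\rangle=0$. Thus $\nu$ is orthogonal to all simple roots of $H$, and is central in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $(X,\iota_X,\lambda_X)$ be a $p$-divisible group with $\Dscr$-structure over $k'$. By Lemma~\ref{levi} and Proposition~\ref{CM}, there are a point $(A,\iota,\lambda,\eta)\in\Ascr_0(k')$, defined over $k$, and an $O_B$-linear isogeny $\rho\colon A[p^\infty]\to X$ with $\rho^*\lambda_X\in p^e\ZZ_p^\times\lambda$ for some $e$. In particular the Newton stratum of $X$ is non-empty.

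Let $f\colon A\to A'=A/\Ker\rho$ be the quotient map, so that $A'[p^\infty]=X$. Transport $\iota$ and $\eta$ along $f$, and let $\lambda'$ be the rational polarization of $A'$ with $f^*\lambda'=p^e\lambda$. On $X$ these structures induce $\iota_X$ and a unit multiple of $\lambda_X$. Hence $O_B$ acts through $\End(A')\otimes\ZZ_{(p)}$, the polarization $\lambda'$ is prime to $p$, and the determinant condition holds. So $A'$ defines the required point.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{C} does not use Proposition~\ref{orbits}. As $K\to G(k')$ is surjective and \eqref{trunc} holds over $k'$ as well, Theorem~\ref{C} implies Theorem~\ref{surj}. So in the proof of Theorem~\ref{A} the classification of zips can be replaced by Appendix~\ref{kott}.
\end{remark}

\appendix
\section{Appendix on reductive groups}
We state two standard results in the form used above.

\subsection{Lang's theorem}\label{lang}
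Let $H$ be a smooth affine group scheme over $\ZZ_l$ with connected fibers, and let $k'$ be algebraically closed of characteristic $l$. Then $g\mapsto g^{-1}\sigma(g)$ maps $H(W(k'))$ onto itself. Modulo $l$ this is the theorem of Lang. One lifts a solution step by step, using that $\sigma-1$ is surjective on $\Lie(H)\otimes k'$.

\subsection{Basic $\sigma$-conjugacy classes}\label{kott}
Let $H$ be a reductive group scheme over $\ZZ_p$ with maximal torus $T_0$. Kottwitz attaches to $b\in H(L)$ a rational Newton cocharacter $\nu_b$ and an element $\kappa_H(b)$ of the $\sigma$-coinvariants of $\pi_1(H)$. The latter depends only on the $\sigma$-conjugacy class of $b$. One calls $b$ \emph{basic} if $\nu_b$ is central. We use the following facts (\cite{Ko1}, \S\S2, 4, 5.6 and~6.2; see also \cite{RR}, \S1).
\begin{enumerate}
\item Let $\theta\in X_*(T_0)$. On $H(O_L)\theta(p)H(O_L)$, the value of $\kappa_H$ is the class of $\theta$.
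\item The Newton cocharacter of $\theta(p)\dot w$ is the average of $\theta$ under the powers of $w\sigma$. (Lemma~\ref{twist} reduces this to the case of a torus.)
\item Basic elements with the same $\kappa_H$ are $\sigma$-conjugate.
\item Every element of $H(L)$ is $\sigma$-conjugate to a basic element of a standard Levi subgroup defined over $\ZZ_p$.
\end{enumerate}

\end{document}
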